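\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Optimal Variance Bound for\\ Prediction with Expert Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines the best regret bound of the form $c\sqrt{V_n}+KE$ in
prediction with expert advice, where $V_n$ is the cumulative variance of the
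payoffs under the forecaster's own weights and $E$ is their unknown range. For
every number $N\ge2$ of actions, the least achievable leading constant $c_N$ is
the minimum of $y(1)$ over the positive solutions of $u(1-u)\,y\,y''=1$ with
$y'(1/N)=0$. It satisfies $c_N<2\sqrt{\ln N}$ and $c_N^2=4\ln(N/2)+o(1)$. With
this leading constant, the least achievable $K$ is $\frac13\ln N+O(1)$. The upper
bound is attained by exponential weights with a new learning rate. It improves
both terms of the bound of Cesa-Bianchi, Mansour, and Stoltz, and both terms of
the bound of AdaHedge. The lower bounds hold for all forecasters.
\end{abstract}

\section{Introduction}

In prediction with expert advice, a forecaster repeatedly spreads a unit of
weight over $N$ actions and is compared with the action that turns out to be best
\citep{LW94,FS97}. For bounded payoffs, the worst-case regret after $n$ rounds is
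of order $\sqrt{n\ln N}$. Second-order bounds replace $n$ by a measure of how much
the payoffs actually vary.

\citet[Theorem~6]{CMS07} proved such a bound for the weighted majority forecaster
with a time-varying learning rate. Its main term is $4\sqrt{V_n\ln N}$, where
$V_n$ is the sum of the variances of the payoffs under the forecaster's weights.
The bound needs no advance information and is stable under translations and
rescalings of the payoffs. The factor $4$ was lowered to about $2.63$ by
\citet{Ger11}, and then to $2$ by \citet{dR14} with the AdaHedge forecaster. To
our knowledge this is the best bound of this form. The classical lower bound,
based on independent random payoffs \citep[see][]{CBL06}, only rules out factors
below $\sqrt2$ as $N\to\infty$.

In this paper we find the optimal leading constant for every $N$, and the optimal
coefficient of the accompanying remainder term up to a bounded additive error. The
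constant is strictly smaller than that of AdaHedge for each $N$, and the ratio of
the two tends to $1$. It is attained by weighted majority, provided that the
learning rate depends on the entropy of the current weights.

Exact constants are rare when the horizon is unknown. \citet{HLPR23} found the
best bound of the form $c\sqrt n$ for two actions, by means of a self-similar
potential and a reflected random walk. We use both ideas. What makes all $N$
tractable here is that the variance game reduces to one dimension: the adversary
loses nothing by moving one action at a time while keeping the others nearly tied.

Much later work concerns other second-order quantities. Some are attached to the
comparison action \citep{GSvE14,KvE15,CLW21}. Others are computed under a
distribution different from the one played \citep{FHPQW26,Luo26}, or from
cumulants \citep{Bal26}. These results do not give the constants studied here. For
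$V_n$ itself, \citet{MZ21} showed that the natural extension of the bound to all
quantiles of the actions is impossible.

\section{An overview of our results}

Fix $N\ge2$, write $L=\ln N$, and let $\cP$ be the set of probability vectors on
$N$ actions. At round $t$ the forecaster chooses $\bp_t\in\cP$ as a function of
the past. It then sees the payoff vector $\bx_t\in\R^N$ and earns
$\hx_t=\bp_t\cdot\bx_t$. Let $\bX_n=\bx_1+\dots+\bx_n$, $X_n^*=\max_iX_{i,n}$, and
$\hX_n=\hx_1+\dots+\hx_n$. The regret, the cumulative variance, and the largest
range so far are
\[
R_n=X_n^*-\hX_n,\qquad
V_n=\sum_{t=1}^n\sum_{i=1}^Np_{i,t}(x_{i,t}-\hx_t)^2,\qquad
E_n=\max_{t\le n}\max_{i,j}|x_{i,t}-x_{j,t}|,
\]
with $V_0=E_0=0$. A forecaster \emph{guarantees} a bound if the bound holds for
all $n\ge1$ and all payoff sequences.

\subsection{Known variance bounds}

The forecasters of \citet[Theorem~6]{CMS07} and \citet[Theorem~6]{dR14} guarantee,
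respectively,
\begin{align}
R_n&\le4\sqrt{V_n\ln N}+(4\ln N+6)E_n,\label{eq:cms}\\
R_n&\le2\sqrt{V_n\ln N}+\bigl(\tfrac43\ln N+2\bigr)E_n.\label{eq:ada}
\end{align}

\subsection{The optimal bound for a given number of actions}

For $a>0$, let $y_a$ be the solution on $[1/N,1)$ of
\begin{equation}\label{eq:ode}
u(1-u)\,y(u)\,y''(u)=1,\qquad y(1/N)=a,\qquad y'(1/N)=0.
\end{equation}
It extends continuously to $u=1$, and we set
\[
c_N=\min_{a>0}\,y_a(1).
\]
We show that $c_N<2\sqrt{\ln N}$ and $c_N^2=4\ln(N/2)+o(1)$. (For illustration,
numerical integration gives $c_2\approx1.49$, whereas $2\sqrt{\ln2}\approx1.67$.)
Theorem~\ref{th:upper} gives a forecaster that guarantees
\begin{equation}\label{eq:main}
R_n\le c_N\sqrt{V_n}+\bigl(\tfrac13\ln N+\gamma_N\bigr)E_n,
\end{equation}
where $\gamma_N\le c_N+1$ and $\sup_N\gamma_N<\infty$. Since
$c_N<2\sqrt L\le L+1$, both coefficients are smaller than those of~\eqref{eq:ada}
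for every $N$.

By Theorem~\ref{th:lead}, no forecaster can replace $c_N$ by a smaller number,
whatever the coefficient of $E_n$ and even for payoffs in $\{0,1\}$. By
Theorem~\ref{th:rem}, with leading constant $c_N$ the coefficient of $E_n$ must be
at least $(\ln N-10)/3$.

\subsection{Bounds with absolute constants}

Theorem~\ref{th:abs} describes all pairs $(\alpha,\beta)$ for which
$\alpha\sqrt{V_n\ln N}+(\beta\ln N+O(1))E_n$ can be guaranteed for every $N$. In
particular, a learning rate in closed form guarantees
\[
R_n\le2\sqrt{V_n\ln N}+\bigl(\tfrac13\ln N+\tfrac32\bigr)E_n.
\]
Here the factor $2$ cannot be lowered, and with this factor neither can $\frac13$.

\section{A new tuning of weighted majority}\label{s:upper}

Let $\KL(\bq,\bp)=\sum_iq_i\ln(q_i/p_i)$, and let
$D(\bq)=\sum_iq_i\ln(Nq_i)\in[0,L]$ be the divergence from the uniform
distribution. If one action has weight $u\in[1/N,1]$ and the others have equal
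weights, then $D$ equals
\[
d(u)=u\ln(Nu)+(1-u)\ln\frac{N(1-u)}{N-1}.
\]
We have $d(1/N)=d'(1/N)=0$, $d(1)=L$, and
\[
d'(u)=\ln\frac{u(N-1)}{1-u},\qquad d''(u)=\frac1{u(1-u)}.
\]
The Bregman divergence of a function $F$ is
$B_F(\bq,\bp)=F(\bq)-F(\bp)-\nabla F(\bp)\cdot(\bq-\bp)$, where $\bp$ is always
interior to $\cP$. Thus $B_D=\KL$. For a function $\chi$ of one variable,
\begin{equation}\label{eq:chain}
B_{\chi\circ F}(\bq,\bp)=B_\chi\bigl(F(\bq),F(\bp)\bigr)
+\chi'\bigl(F(\bp)\bigr)B_F(\bq,\bp).
\end{equation}
Integrals without limits are over $[1/N,1]$.

\subsection{The constant $c_N$}

Equation~\eqref{eq:ode} reads $y''=d''/y$. Its solution is increasing and convex,
so $a\le y_a\le a+d/a$. Hence it exists on all of $[1/N,1)$ and extends
continuously to $1$. Moreover $d'/y_a(1)\le y_a'\le d'/a$, and
\begin{equation}\label{eq:volterra}
y_a(u)=a+\int_{1/N}^u\frac{u-s}{s(1-s)}\,\frac{\dd s}{y_a(s)},\qquad
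y_a(1)=a+\int\frac{\dd u}{u\,y_a}.
\end{equation}
The kernel lies in $[0,N]$. By Gronwall's inequality, $a\mapsto y_a$ is therefore
continuous for the uniform norm on $[1/N,1]$. The same holds for the solutions of
the linear equations used below, which have the same kernel.

Put $Y=y_a(1)$. Inserting in~\eqref{eq:volterra} the bounds $y_a\le Y$ and
$y_a(u)\le a+2Y(u-1/N)$ gives $Y^2\ge L$ and $2Y^2\ge\ln(1+Y/a)$. Thus
\begin{equation}\label{eq:small}
y_a(1)\ge\sqrt L,\qquad\lim_{a\to0}y_a(1)=\infty.
\end{equation}
The next proof uses the usual linearization argument for equations with a convex
nonlinearity.

\begin{lemma}\label{lm:ode}
The function $a\mapsto y_a(1)$ has a unique minimizer $a_N$. We have
\[
c_N<2\sqrt L,\qquad\ln(c_N/a_N)\le2,\qquad a_N^2\ge L-3,
\]
and $c_N^2=4\ln(N/2)+o(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta_a$ solve $\zeta''=-d''\zeta/y_a^2$ with $\zeta(1/N)=1$ and
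$\zeta'(1/N)=0$. It is continuous on $[1/N,1]$, and
\begin{equation}\label{eq:zeta}
\zeta_a(1)=1-\int\frac{\zeta_a}{u\,y_a^2}\dd u.
\end{equation}
Suppose that $\zeta_a\ge0$. Then $\zeta_a$ is concave and nonincreasing, and
$\zeta_a(u)\ge(1-u)/(1-1/N)$. This lower bound has mean $1/2$, and both it and
$1/(uy_a^2)$ are decreasing. Chebyshev's integral inequality and~\eqref{eq:zeta}
give $\int\dd u/(uy_a^2)\le2$. As $(\ln y_a)''\le d''/y_a^2$, integrating twice
yields $\ln(y_a(1)/a)\le2$. In particular $a\ge e^{-2}\sqrt L$.

The set of $a$ with $\min\zeta_a>0$ is open and contains all large $a$. Let
$a_N>0$ be its infimum, and write $y=y_{a_N}$ and $\zeta=\zeta_{a_N}$. Then
$\min\zeta=0$. By the previous paragraph, $\zeta$ is concave, positive on
$[1/N,1)$, and zero at $1$.

For $a\ne a_N$, put $\delta=y_a-y$ and $W=\delta'\zeta-\delta\zeta'$. Then
$W(1/N)=0$ and $W'=d''\zeta\delta^2/(y_ay^2)$, so $\lim_{u\to1}W(u)>0$. As
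$u\to1$, both $\delta'$ and $\zeta'$ are $O(d')$, so both $\zeta(u)$ and
$\delta(u)-\delta(1)$ are $O((1-u)d'(u))$. Hence $W(u)=-\delta(1)\zeta'(u)+o(1)$.
Since $\zeta'\le0$, this forces $\delta(1)>0$. So $a_N$ is the unique minimizer,
and $\ln(c_N/a_N)\le2$. Also $y_a(1)<a+L/a$ by~\eqref{eq:volterra}, which gives
$c_N<2\sqrt L$.

Let $r=c_N/a_N-1$. By convexity $y(u)\le a_N(1+ru)$. From~\eqref{eq:zeta},
\[
a_N^2\ge\int\frac{(1-u)\dd u}{u(1+ru)^2}
\ge L-\int_0^1\Bigl(\frac r{1+ru}+\frac{1+r}{(1+ru)^2}\Bigr)\dd u
=L-\ln(1+r)-1\ge L-3.
\]
From~\eqref{eq:volterra},
\[
c_N^2\ge4a_N(c_N-a_N)\ge4\int\frac{\dd u}{u(1+ru)}\ge4\ln\frac{Na_N}{c_N}
\ge4\ln\frac N2-o(1).
\]
For the converse take $b=\sqrt L$. Since $d(u)\le Lu$, we have $y_b(u)\le b(1+u)$.
For fixed $0<\eps\le u<1$, it follows that
$y_b'(u)\ge d'(\eps)/(b(1+\eps))=b(1+o(1))/(1+\eps)$. Therefore $y_b(u)/b\to1+u$
pointwise. By dominated convergence,
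\[
b\,y_b(1)=2L-\int\frac{1-b/y_b}u\dd u=2L-\ln2+o(1),
\]
and so $c_N^2\le y_b(1)^2=4\ln(N/2)+o(1)$.
\end{proof}

We keep the notation $y=y_{a_N}$ and $\zeta=\zeta_{a_N}$ from now on.

\subsection{From one variable to the simplex}

Define $h:[0,L]\to[a_N,c_N]$ by $h(d(u))=y(u)$, and let $\psi=h\circ D$. To bound
the curvature of $\psi$, we use the fact that the distributions defining $d$
maximize the variance of $\ln p_i$ for a given entropy. \citet{SI16} proved the
corresponding property for $\ell_\alpha$-norms, of which this is a limiting case.
We include a direct proof.

\begin{lemma}\label{lm:varent}
Let $\bp$ be interior to $\cP$ and nonuniform, with $D(\bp)=d(u)$. Then the
variance of $\ln p_i$ under $\bp$ is at most $d'(u)^2/d''(u)$.
\end{lemma}

\begin{proof}
Let $\bar u=(1-u)/(N-1)$ and $\bp^*=(u,\bar u,\dots,\bar u)$. If $p_i\ge1/N$,
averaging the other coordinates shows that $D(\bp)\ge d(p_i)$. Hence $p_i\le u$
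for all $i$.

Let $P$ be the quadratic polynomial that agrees with $e^{-s}$ at $s=\ln u$, and to
first order at $s=\ln\bar u$. Its leading coefficient is positive because $e^{-s}$
is strictly convex. The interpolation error is
$e^{-s}-P(s)=-\frac16e^{-s'}(s-\ln\bar u)^2(s-\ln u)$ for some $s'$, and this is
nonnegative for $s\le\ln u$. Thus
\[
\sum_ip_iP(\ln p_i)\le N=\sum_ip_i^*P(\ln p_i^*).
\]
The means of $\ln p_i$ under $\bp$ and of $\ln p_i^*$ under $\bp^*$ are equal. So
the first variance is at most the second, which is $u(1-u)d'(u)^2$.
\end{proof}

\begin{lemma}\label{lm:psi}
The function $h$ is concave and continuously differentiable on $[0,L)$, with
$h'(0)=1/a_N$ and $h'\ge1/h$. The function $\psi$ is convex, and
\[
\KL(\bq,\bp)\le\max\{\psi(\bp),\psi(\bq)\}\,B_\psi(\bq,\bp).
\]
\end{lemma}

\begin{proof}
The derivative $h'(d(u))=y'(u)/d'(u)$ is the average of the decreasing function
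$1/y$ over $[1/N,u]$ with weight $d''$. This proves the claims on $h$.
Differentiating $y=h\circ d$ twice gives
\[
h'+h''\,(d')^2/d''=y''/d''=1/h.
\]
Let $\bp$ be interior and nonuniform, let $\sum_i\xi_i=0$, and put
$I=\sum_i\xi_i^2/p_i$, the second derivative of $D$ in the direction $\xi$. By the
Cauchy--Schwarz inequality and Lemma~\ref{lm:varent},
$(\sum_i\xi_i\ln p_i)^2\le I\,(d')^2/d''$. As $h''\le0$, the second derivative of
$\psi$ in this direction is
\[
h'I+h''\Bigl(\sum_i\xi_i\ln p_i\Bigr)^2\ge\frac I{\psi(\bp)}.
\]
The function $\psi$ is continuous on $\cP$ and continuously differentiable in the
interior, including at the uniform distribution. So it is convex. On the segment
from $\bp$ to $\bq$ it is then at most $M=\max\{\psi(\bp),\psi(\bq)\}$. Hence
$M\psi-D$ is convex on this segment, and its Bregman divergence is nonnegative.
\end{proof}

\subsection{The forecaster and its regret}

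Call \emph{regularizer} a nonnegative, continuous, convex function on $\cP$ of the
form $f\circ D$, with $f$ nondecreasing and continuously differentiable on
$[0,L)$. Suppose that $F$ and $\Omega-\beta D$ are regularizers for some
$\beta>0$. The forecaster $\texttt{wm}(F,\Omega)$ plays the uniform distribution
at round $t+1$ if $E_t=0$. Otherwise it plays
\[
\bp_{t+1}=\mathop{\mathrm{argmax}}_{\bq\in\cP}
\bigl\{\bq\cdot\bX_t-\Psi_t(\bq)\bigr\},
\qquad\Psi_t=\sqrt{V_t}\,F+E_t\,\Omega.
\]
The maximizer is unique and interior, because $D$ is strictly convex and has
infinite slope at the boundary. Writing $\Psi_t=f_t\circ D$, it is characterized
by the first-order condition
\begin{equation}\label{eq:wm}
p_{i,t+1}=\frac{e^{\eta_{t+1}X_{i,t}}}{\sum_je^{\eta_{t+1}X_{j,t}}},\qquad
\frac1{\eta_{t+1}}=f_t'\bigl(D(\bp_{t+1})\bigr).
\end{equation}
So this is weighted majority, with a learning rate given by the unique root of a
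scalar equation. Its weights are unchanged by translations and rescalings of the
payoffs. Learning rates defined implicitly through the entropy were used, for
another purpose, by \citet{BNR23}.

The next lemma is the standard analysis of following the regularized leader
\citep[see][]{Ora19}. The unknown range is handled by the clipping device of
\citet{Cut19}, which here appears only in the proof.

\begin{lemma}\label{lm:ftrl}
Assume that for all $V\ge0$, $E>0$, $\bq\in\cP$, interior $\bp$, and $\bx$ of
range at most $E$,
\begin{equation}\label{eq:step}
(\bq-\bp)\cdot\bx\le\bigl(\sqrt{V+v}-\sqrt V\bigr)F(\bq)
+\sqrt V\,B_F(\bq,\bp)+E\,B_\Omega(\bq,\bp),
\end{equation}
where $v$ is the variance of $\bx$ under $\bp$. Then
$\textnormal{\texttt{wm}}(F,\Omega)$ guarantees
\[
R_n\le\sqrt{V_n}\,\max F+(1+\max\Omega)E_n.
\]
\end{lemma}

\begin{proof}
Let $U_t=\max_{\bq}\{\bq\cdot\bX_t-\Psi_t(\bq)\}$, so that $U_0=0$. We claim that
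$U_t-U_{t-1}-\hx_t\le E_t-E_{t-1}$. This is clear if $E_{t-1}=0$, since then
$\Psi_{t-1}=0\le\Psi_t$ and $(\bq-\bp_t)\cdot\bx_t\le E_t$. Otherwise, the
first-order condition for $\bp_t$ gives
\[
U_t-U_{t-1}-\hx_t=\max_{\bq}\bigl\{(\bq-\bp_t)\cdot\bx_t
-B_{\Psi_{t-1}}(\bq,\bp_t)-(\Psi_t-\Psi_{t-1})(\bq)\bigr\}.
\]
Let $\kappa=E_{t-1}/E_t$. The vector $\kappa\bx_t$ has range at most $E_{t-1}$ and
variance at most $V_t-V_{t-1}$. By~\eqref{eq:step} applied to it, the expression
in braces is at most $(1-\kappa)(\bq-\bp_t)\cdot\bx_t\le E_t-E_{t-1}$. Summing the
claim gives $U_n\le\hX_n+E_n$, while $U_n\ge X_n^*-\max\Psi_n$.
\end{proof}

We also need a classical form of Bernstein's inequality. For $\alpha,\beta>0$,
consider the condition
\begin{equation}\label{eq:ab}
(1-\beta z)(e^z-1-z)\le\alpha^2z^2/8\qquad\text{for all }z>0.
\end{equation}
It holds for $(\alpha,\beta)=(2,\frac13)$, because $j!\ge2\cdot3^{j-2}$ for
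$j\ge2$.

\begin{lemma}\label{lm:bern}
Under~\eqref{eq:ab}, with the notation of Lemma~\ref{lm:ftrl} and
$k=\KL(\bq,\bp)$,
\[
(\bq-\bp)\cdot\bx\le\alpha\sqrt{vk/2}+\beta Ek.
\]
\end{lemma}

\begin{proof}
For $0<\eta<1/(\beta E)$, Jensen's inequality and the monotonicity of
$(e^z-1-z)/z^2$ give
\[
\eta(\bq-\bp)\cdot\bx-k\le\ln\sum_ip_ie^{\eta(x_i-\bp\cdot\bx)}
\le\frac v{E^2}\bigl(e^{\eta E}-1-\eta E\bigr)
\le\frac{\alpha^2v\eta^2}{8(1-\beta\eta E)}.
\]
With $1/\eta=\theta+\beta E$, this reads
$(\bq-\bp)\cdot\bx\le\theta k+\alpha^2v/(8\theta)+\beta Ek$. Optimize over
$\theta>0$.
\end{proof}

We can now prove the main upper bound.

\begin{theorem}\label{th:upper}
For every $N\ge2$ there is a regularizer $\Gamma$, depending only on $N$, such
that the weighted majority forecaster $\textnormal{\texttt{wm}}(\psi,D/3+\Gamma)$
guarantees
\[
R_n\le c_N\sqrt{V_n}+\bigl(\tfrac13\ln N+\gamma_N\bigr)E_n,
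\]
where $\gamma_N=1+\max\Gamma$ satisfies $\gamma_N\le c_N+1$ and
$\sup_N\gamma_N<\infty$.
\end{theorem}

\begin{proof}
Since $\max\psi=c_N$, it suffices to check~\eqref{eq:step}. Write
\[
A=\psi(\bq),\qquad B=B_\psi(\bq,\bp),\qquad k=\KL(\bq,\bp),\qquad
\delta=\sqrt{V+v}-\sqrt V.
\]
Then $\delta\le\sqrt v\le E/2$. As $(\bq-\bp)\cdot\bx\le E$, we may assume that
$\delta A\le E$. The identity $v=2\delta(\sqrt V+\delta/2)$ gives
$\sqrt{2vAB}\le\delta A+(\sqrt V+\delta/2)B$. By Lemma~\ref{lm:bern},
\[
(\bq-\bp)\cdot\bx\le\sqrt{2vk}+\frac{Ek}3\le\delta A+\sqrt V\,B+\frac{Ek}3+ET,
\]
where
\begin{equation}\label{eq:T}
T=\frac{\delta B}{2E}+\frac1{\sqrt2}\bigl(\sqrt k-\sqrt{AB}\bigr)_+.
\end{equation}
It remains to choose $\Gamma$ so that $T\le B_\Gamma(\bq,\bp)$.

A first choice is $\Gamma_1=\frac12\psi\ln(\psi/a_N)$. Lemma~\ref{lm:psi} gives
\[
T\le\frac B4+\sqrt{\frac B2}\,\bigl|\sqrt{\psi(\bp)}-\sqrt A\bigr|
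\le\frac B2+\frac12\bigl(\sqrt{\psi(\bp)}-\sqrt A\bigr)^2.
\]
The function $\chi(s)=s\ln(s/a_N)$ has $\chi'\ge1$ on $[a_N,\infty)$, and
$B_\chi(s,s')=s\ln(s/s')-s+s'\ge(\sqrt s-\sqrt{s'})^2$. So
$T\le B_{\Gamma_1}(\bq,\bp)$ by~\eqref{eq:chain}. By Lemma~\ref{lm:ode},
$\max\Gamma_1\le c_N$.

In the Appendix we construct a second choice $\Gamma_2$, whose maximum is bounded
by an absolute constant. Let $\Gamma$ be the one with the smaller maximum.
\end{proof}

As in \citet[Corollary~3]{CMS07}, the variance can be eliminated when all payoffs
have the same sign.

\begin{corollary}\label{cor}
If all payoffs lie in $[0,M]$, or all lie in $[-M,0]$, the same forecaster
satisfies
\[
R_n\le c_N\sqrt{|X_n^*|\bigl(M-|X_n^*|/n\bigr)}
+\bigl(c_N^2+\tfrac23\ln N+2\gamma_N\bigr)M.
\]
\end{corollary}

\begin{proof}
By translation we may take the payoffs in $[0,M]$, and we may assume $R_n\ge0$.
Put $Q=X_n^*(M-X_n^*/n)$ and $K=(L/3+\gamma_N)M$. Then
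$V_n\le\sum_t\hx_t(M-\hx_t)\le\hX_n(M-\hX_n/n)\le Q+MR_n$. Solving
$R_n\le c_N\sqrt{Q+MR_n}+K$ gives $R_n\le c_N\sqrt Q+c_N^2M+2K$.
\end{proof}

\section{Lower bounds for arbitrary forecasters}\label{s:lower}

A lower bound must allow for the fact that the forecaster partly controls $V_n$.
Our adversary therefore reacts to $\bp_t$. Since $\bp_t$ is a function of the
past, the outcome is still a fixed payoff sequence for each forecaster.

\subsection{An adversary that moves one action at a time}

At each round one action is \emph{active}. It receives an integer payoff
$\sigma\ge-1$, taken from a set of allowed moves specified later, and the other
actions receive $0$. Action~$1$ is active first. When the active action's total
payoff since its activation reaches $-1$, the next action in cyclic order becomes
active. Let $\ell$ be the number of such switches so far. For a large constant
$S_0$, the state consists of
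\[
g=1+(\text{payoff of the active action since its activation}),\qquad
Z=-\hX_t-\frac\ell N,\qquad S=S_0+V_t.
\]
The active action has cumulative payoff $g-1-\lfloor\ell/N\rfloor$, so
\begin{equation}\label{eq:Zg}
Z+g\le R_t+1.
\end{equation}
The initial state is $(Z,g,S)=(0,1,S_0)$. If the forecaster puts weight $w$ on the
active action, the move $\sigma$ leads to
\[
\bigl(Z-w\sigma,\ g+\sigma,\ S+\sigma^2w(1-w)\bigr).
\]
A state $(Z,0,S)$ is at once replaced, through a switch, by $(Z-1/N,1,S)$.

Call $\phi:[1/N,1]\to(0,\infty)$ \emph{regular} if it is continuous, smooth on
$[1/N,1)$ with $\phi''>0$, and $\phi'$ maps $[1/N,1)$ onto $[0,\infty)$. Its
conjugate $\phi^*(z)=\max_u\{uz-\phi(u)\}$ is then smooth on $[0,\infty)$, and
$(\phi^*)'$ is the inverse of $\phi'$. Define the potential
\[
\Xi_\phi=\max_{1/N\le u\le1}\bigl\{Z+ug-\phi(u)\sqrt S\bigr\}
=Z+\sqrt S\,\phi^*\bigl(g/\sqrt S\bigr).
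\]
A switch cannot decrease $\Xi_\phi$, because $u\ge1/N$. Below, $u$ denotes the
maximizer in the current state.

Call a regular $\phi$ \emph{progressive} if, for every $u_1<1$ and every large
enough $S_0$, there is $\theta>0$ with the following property. At any round $t$ at
which $u\le u_1$, and for any $w\in[0,1]$, some allowed move increases $\Xi_\phi$
by at least $\theta/\sqrt t$.

\begin{lemma}\label{lm:chain}
Let $(\phi_b)_{b_0\le b\le b_1}$ be progressive functions that depend continuously
on $b$ in the uniform norm. Suppose that
\[
\min_b\phi_b(1)>\bar c,\qquad\phi_{b_0}(1)>\bar c+\phi_{b_0}(1/N),\qquad
\phi_{b_1}(1/N)>\bar c.
\]
Then, for every large enough $S_0$, the adversary can force $Z+g>\bar c\sqrt S$
against any forecaster.
\end{lemma}

\begin{proof}
Suppose that a forecaster keeps $Z+g\le\bar c\sqrt S$ against all allowed moves.
We first show the following. If $\phi$ is progressive, $\gamma>0$,
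$\phi(1)>\bar c+\gamma$, and $S_0$ is large enough, then from any reachable state
with $\Xi_\phi\ge-\gamma\sqrt S$ the adversary can reach one with $\Xi_\phi\ge0$.

In such a state, $\phi(u)\sqrt S=Z+ug-\Xi_\phi\le(\bar c+\gamma)\sqrt S$. Hence
$u\le u_1$ for some $u_1<1$ depending only on $\phi$ and $\bar c+\gamma$. The
adversary can thus raise $\Xi_\phi$ by $\theta/\sqrt t$. As $S$ never decreases,
the inequality $\Xi_\phi\ge-\gamma\sqrt S$ persists and the step can be repeated.
The series $\sum1/\sqrt t$ diverges, which proves the assertion.

In the initial state $\Xi_{\phi_{b_0}}\ge-\phi_{b_0}(1/N)\sqrt S$, so the
adversary can reach $\Xi_{\phi_{b_0}}\ge0$. Now fix $\gamma>0$ with
$\bar c+\gamma<\min_b\phi_b(1)$. Join $\phi_{b_0}$ to $\phi_{b_1}$ by a finite
chain of members of the family, at successive distances at most $\gamma$. When the
potential of one member is nonnegative, that of the next is at least
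$-\gamma\sqrt S$, and can in turn be made nonnegative. This imposes finitely many
conditions on $S_0$. At the end $\Xi_{\phi_{b_1}}\ge0$, so
$Z+g\ge\phi_{b_1}(1/N)\sqrt S>\bar c\sqrt S$, a contradiction.
\end{proof}

\subsection{The leading constant}

\begin{theorem}\label{th:lead}
Let $N\ge2$ and $0\le c<c_N$. For every forecaster, $R_n-c\sqrt{V_n}$ is unbounded
from above over all $n$ and all sequences of payoffs in $\{0,1\}$.
\end{theorem}

\begin{proof}
The allowed moves are $\sigma=\pm1$. Adding $1$ to all payoffs when $\sigma=-1$
makes them binary, and changes neither the regret nor the variance. Suppose that
$R_n\le c\sqrt{V_n}+K$ always holds, with $K\ge0$. Choose $\rho<1$ and $\bar c$
with $c<\bar c<\rho c_N$. By~\eqref{eq:Zg}, $Z+g\le\bar c\sqrt S$ at all times if
$S_0$ is large.

The functions $\phi_b=\rho y_b$ are regular. By~\eqref{eq:small}, they satisfy the
three inequalities of Lemma~\ref{lm:chain} when $b_0$ is small and $b_1$ is large.
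To get a contradiction, it remains to show that each $\phi=\phi_b$ is progressive.

Let $H(g,S)=\sqrt S\,\phi^*(g/\sqrt S)$. By~\eqref{eq:ode},
\[
H_g=u,\qquad H_S=-\frac{\phi(u)}{2\sqrt S},\qquad
H_{gg}=\frac1{\sqrt S\,\phi''(u)}=\frac{u(1-u)\phi(u)}{\rho^2\sqrt S}.
\]
Suppose $u\le u_1$. As $g\ge1$, the ratio $g/\sqrt S$ stays during the move in a
fixed compact subset of $[0,\infty)$. There $H_{ggg}$, $H_{gS}$, and $H_{SS}$ are
$O(1/S)$. Take $\sigma=1$ if $w\le u$, and $\sigma=-1$ otherwise. By Taylor's
formula, $\Xi_\phi$ increases by at least
\[
|u-w|+\frac{\phi(u)}{2\sqrt S}\Bigl(\frac{u(1-u)}{\rho^2}-w(1-w)\Bigr)-O(1/S).
\]
We have $w(1-w)\le u(1-u)+|u-w|$. So, if $2\sqrt{S_0}\ge\phi(1)$, the increase is
at least
\[
(\rho^{-2}-1)\,\frac{\phi(1/N)(1-u_1)}{2N\sqrt S}-O(1/S).
\]
Since $S_0\le S\le S_0+t$, this exceeds $\theta/\sqrt t$ for some $\theta>0$ once
$S_0$ is large.
\end{proof}

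\subsection{The remainder term}

The same adversary controls the remainder if its upward move is a jump of size
$\lfloor\eps\sqrt S\rfloor$. Such jumps perturb~\eqref{eq:ode} at first order in
$\eps$, and the remainder term has to pay for the resulting increase of $c_N$.

\begin{theorem}\label{th:rem}
Let $N\ge2$ and $K\ge0$. If a forecaster guarantees $R_n\le c_N\sqrt{V_n}+KE_n$,
then $K\ge(\ln N-10)/3$.
\end{theorem}

The perturbation argument is carried out in the Appendix.

\section{Bounds with absolute constants}

We return to bounds of the shape~\eqref{eq:cms}, with constants independent of
$N$. The lower bound below uses groups of noisy actions with a negative mean, in
the spirit of \citet{MZ21}.

\begin{theorem}\label{th:abs}
Let $\alpha,\beta>0$. There exists $\gamma\ge0$ such that for every $N\ge2$ some
forecaster guarantees
\begin{equation}\label{eq:abs}
R_n\le\alpha\sqrt{V_n\ln N}+(\beta\ln N+\gamma)E_n
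\end{equation}
if and only if~\eqref{eq:ab} holds. In that case weighted majority achieves
$\gamma=3/2$ with
\[
\frac1{\eta_{t+1}}=\frac\alpha2\sqrt{\frac{V_t}{\ln N}}
+\Bigl(\beta+\frac1{2\ln N}\Bigr)E_t.
\]
\end{theorem}

\begin{proof}
Assume~\eqref{eq:ab}. By~\eqref{eq:wm}, the stated forecaster is
$\texttt{wm}(F,\Omega)$ with $F=\frac\alpha2(\sqrt L+D/\sqrt L)$ and
$\Omega=(\beta+\frac1{2L})D$. We check~\eqref{eq:step}, with $\delta$ and $k$ as
in the proof of Theorem~\ref{th:upper}. It is trivial if
$\frac\alpha2\delta\sqrt L\ge E$. Otherwise,
\[
\alpha\sqrt{vk/2}\le\frac\alpha2\Bigl(\delta\sqrt L
+\frac{(\sqrt V+\delta/2)k}{\sqrt L}\Bigr)
\le\delta F(\bq)+\sqrt V\,B_F(\bq,\bp)+\frac{Ek}{2L}.
\]
Lemmas~\ref{lm:bern} and~\ref{lm:ftrl} now give~\eqref{eq:abs} with $\gamma=3/2$.

Conversely, assume~\eqref{eq:abs}. Fix $0<z<1/\beta$ and
$0<\theta<\theta'<1/z-\beta$. Fix also $\pi\in(0,1)$, $r>1$, and an integer $J$.
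Let $\xi$ be a Bernoulli variable of parameter $\pi$ minus the constant
$z^{-1}\ln(1+\pi(e^z-1))\in(0,1)$. Then $\E e^{z\xi}=1$, and the numbers
\[
\nu=\E\bigl[\xi e^{z\xi}\bigr],\qquad\kappa=-\E[\xi]/\E[\xi^2]
\]
are positive. Also $\kappa\to(e^z-1-z)/z$ as $\pi\to0$. By Cram\'er's theorem
\citep[Section~2.2]{DZ98}, a sum of $m$ independent copies of $\xi$ is at least
$\nu m$ with probability $e^{-z\nu m+o(m)}$.

Form $J$ disjoint groups of $\lfloor N/(J+1)\rfloor$ actions, and play $J$ phases
of $m=\lceil(\theta'+\beta)L/\nu\rceil$ rounds. In phase $j$ the actions of group
$j$ receive independent copies of $r^j\xi$, and all others receive $0$. Some
action always receives $0$, and $z(\theta'+\beta)<1$. Hence, as $N\to\infty$,
\[
\E X_{jm}^*\ge(1-o(1))\,r^j(\theta'+\beta)L.
\]
Let $W_j=L^{-1}\E\sum_{t\le jm}\sum_ip_{i,t}x_{i,t}^2$. Then
\[
\E V_{jm}\le LW_j,\qquad E_{jm}\le r^j,\qquad
\E\hX_{jm}=-\kappa L\sum_{i\le j}r^{-i}(W_i-W_{i-1}).
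\]
Put $s_j=r^{-2j}W_j$ and $A_j=r^{-j}\sum_{i\le j}r^{-i}(W_i-W_{i-1})$. Taking
expectations in~\eqref{eq:abs} and using Jensen's inequality, we get for large $N$
\begin{equation}\label{eq:phases}
\theta+\kappa A_j\le\alpha\sqrt{s_j},\qquad j=1,\dots,J.
\end{equation}
As $s_J\le A_J$, this gives $A_J\le\alpha^2/\kappa^2$. Summing the identity
$A_j-A_{j-1}/r=s_j-s_{j-1}/r^2$ yields
$\sum_jA_j\ge(1+1/r)\sum_js_j-A_J/(r-1)$. Therefore the sum of~\eqref{eq:phases}
gives
\[
J\theta\le\sum_{j=1}^J\Bigl(\alpha\sqrt{s_j}-\kappa(1+1/r)s_j\Bigr)
+\frac{\alpha^2}{\kappa(r-1)}
\le\frac{J\alpha^2}{4\kappa(1+1/r)}+\frac{\alpha^2}{\kappa(r-1)}.
\]
Letting $J\to\infty$ and then $r\to1$, we obtain $\alpha^2\ge8\kappa\theta$.
Letting $\pi\to0$ and $\theta\to1/z-\beta$ proves~\eqref{eq:ab} for $z<1/\beta$.
For larger $z$ it is trivial.
\end{proof}

Expanding~\eqref{eq:ab} at $z=0$ shows that $\alpha\ge2$, and that $\alpha=2$
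requires $\beta\ge1/3$.

\section{Discussion and open problems}

Theorems~\ref{th:upper}, \ref{th:lead}, and~\ref{th:rem} show that~\eqref{eq:main}
has the best leading constant for each $N$, and that its remainder is then optimal
up to $O(E_n)$. In this sense nothing is gained by leaving the family of
exponentially weighted forecasters. If bounds $V$ and $E$ on the variance and the
range are given in advance, a fixed learning rate has main term $\sqrt{2V\ln N}$.
For large $N$, the factor $\sqrt2$ lost in adapting to the variance is thus
unavoidable.

The following questions remain.
\begin{itemize}
\item[--] Find the exact coefficient of $E_n$ in~\eqref{eq:main}. We determine it
only up to an absolute additive constant.
\item[--] Find the best remainder when the range is known. Theorem~\ref{th:lead}
covers this case, but the lower bounds of Theorems~\ref{th:rem} and~\ref{th:abs}
use ranges that grow.
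\item[--] Find the best constant in Corollary~\ref{cor}. Our lower bounds concern
$V_n$ and do not apply there.
\end{itemize}

\appendix
\section*{Appendix}

\subsection*{End of the proof of Theorem~\ref{th:upper}}

Write $a=a_N$. On $[0,L)$ let $s=h/a-1$ and $\tau=1-ah'$. By Lemmas~\ref{lm:ode}
and~\ref{lm:psi}, both are nondecreasing and vanish at $0$, and
$\tau\le1-a/h\le s\le e^2$. Define $G$ by
\[
G(0)=0,\qquad G'(x)=\int_0^xs^{-1/2}\dd\tau.
\]
Then $G$ is convex and nondecreasing, and $\tau\le s$ gives
$G'\le2\sqrt\tau\le2$. Both $s$ and $G$ extend continuously to $L$. Since
$s\circ D=\psi/a-1$ is convex and nonnegative,
\[
\Gamma_2=\tfrac12\bigl(s+s^{3/2}+G\bigr)\circ D
\]
is a sum of three regularizers.

We first show that $T\le B_{\Gamma_2}(\bq,\bp)$. As $\delta\le E/A\le E/a$, the
first term of~\eqref{eq:T} is at most $\frac12B_{s\circ D}(\bq,\bp)$. For the
second term we may assume $k>AB$. Let $s_p=s(D(\bp))$ and $s_q=s(D(\bq))$. By
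Lemma~\ref{lm:psi}, $k=a(1+\bar s)B$ with $s_q<\bar s\le s_p$. Then
\[
\bar s-s_q\le\bar s\,(1-s_q/s_p)\le\sqrt{\bar s/s_p}\,(s_p-s_q).
\]
Since $aB\bar s=k-aB$, it follows that
\begin{equation}\label{eq:mismatch}
\frac{\sqrt k-\sqrt{AB}}{\sqrt2}\le\frac{\sqrt{aB}\,(\bar s-s_q)}{2\sqrt2}
\le\frac{\sqrt{k-aB}\,(s_p-s_q)}{2\sqrt{2s_p}}
\le\frac3{16}\cdot\frac{(s_p-s_q)^2+(k-aB)}{\sqrt{s_p}}.
\end{equation}
By~\eqref{eq:chain} and Taylor's formula,
$B_{s^{3/2}\circ D}(\bq,\bp)\ge\frac38(s_p-s_q)^2/\sqrt{s_p}$. Next, the function
$G(x)-(x-ah(x))/\sqrt{s_p}$ has derivative
$\int_0^x(s^{-1/2}-s_p^{-1/2})\dd\tau$. It is thus convex and nondecreasing on
$[0,D(\bp)]$, an interval containing $D(\bq)$. By~\eqref{eq:chain} again,
$B_{G\circ D}(\bq,\bp)\ge(k-aB)/\sqrt{s_p}$. These two bounds
and~\eqref{eq:mismatch} give $T\le B_{\Gamma_2}(\bq,\bp)$.

It remains to bound $G(L)$. From now on regard $s$ and $\tau$ as functions of $u$
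through $x=d(u)$. Then $s=y/a-1$ is convex and vanishes at $1/N$, so $s(u)/u$ is
nondecreasing. With the increasing function $\lambda(u)=-\ln(1-u)/u$, we get
\[
\tau(u)d'(u)=\int_{1/N}^ud''\,(1-a/y)\le\int_{1/N}^ud''s\le s(u)\lambda(u).
\]
Let $u_0=N^{-1/2}$. The interval $[1/N,u_0]$ contributes at most
$2\sqrt{s(u_0)}\le2eN^{-1/4}$ to $G'$. For $u\ge u_0$ we have
$d'(u)\ge\ln(Nu)\ge L/2$, so $\tau\le2s\lambda(u)/L$ throughout $[u_0,u]$. This
interval therefore contributes at most
$2\sqrt{2\lambda(u)\tau(u)/L}\le4e\lambda(u)/L$. Using $d'(u)\le L+\lambda(u)$, we
conclude that
\[
G(L)=\int G'(d(u))\,d'(u)\dd u
\le2eLN^{-1/4}+4e\int_0^1\Bigl(\lambda+\frac{\lambda^2}{\ln2}\Bigr)\dd u.
\]
This is bounded uniformly in $N$, and so is $\max\Gamma_2$. \qed

\subsection*{Proof of Theorem~\ref{th:rem}}

Suppose that $K<K'<(L-10)/3$. We use the adversary of Section~\ref{s:lower} with
the moves $\sigma=-1$ and $\sigma=\lfloor\eps\sqrt S\rfloor$. First $\eps>0$ is
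chosen small, and then $S_0$ large. We have $E_t\le\eps\sqrt S$. By~\eqref{eq:Zg},
the forecaster keeps $Z+g\le\bar c\sqrt S$ with $\bar c=c_N+K'\eps$. We construct
a family that contradicts Lemma~\ref{lm:chain}.

\medskip\noindent\emph{The family.}
By~\eqref{eq:small}, we can fix $0<b_0<a_N$ with $y_{b_0}(1)>c_N+b_0$. Fix also
$b_1>c_N$. For $b\in[b_0,b_1]$ put
\[
\kappa_b=u(1-u)y_b',\qquad f_b=\tfrac13\bigl(1-3u-2\kappa_b/y_b\bigr),
\]
and let $\xi_b$ solve
\[
\xi''=d''\bigl(f_b-\xi/y_b^2\bigr),\qquad\xi(1/N)=\xi'(1/N)=0.
\]
The functions $y_b,\kappa_b,f_b,\xi_b$ are jointly continuous on
$[b_0,b_1]\times[1/N,1]$, with $\kappa_b(1)=0$, and $\xi_b'=O(d')$. Let
$\phi_b=y_b+\eps\xi_b$. Uniformly in $b$ and $u$,
\begin{equation}\label{eq:pert}
\phi_b''=d''\bigl(1/\phi_b+\eps f_b+O(\eps^2)\bigr),
\end{equation}
so $\phi_b$ is regular for small $\eps$.

Consider $b=a_N$ and omit the index. We have
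$(\xi'\zeta-\xi\zeta')'=d''f\zeta$. As $\zeta=O((1-u)d')$ near $1$, the product
$\xi'\zeta$ tends to $0$ there, and $\omega=-\zeta'(1)=\int d''\zeta/y^2$ is
finite and positive. Moreover $\int d''\zeta\ge a_N^2\omega$, and
$\zeta\le\omega(1-u)$ by concavity. With Lemma~\ref{lm:ode}, this gives
\[
3\omega\,\xi(1)=\int d''\zeta-3\int\frac\zeta{1-u}-2\int\frac{\zeta y'}y
\ge\omega\Bigl(a_N^2-3-2\ln\frac{c_N}{a_N}\Bigr)\ge\omega(L-10).
\]
So $\xi_b(1)>K'$ for $b$ in a neighborhood of $a_N$. Outside this neighborhood,
$y_b(1)-c_N$ is bounded below by a positive constant, because the minimizer is
unique. For small $\eps$ we therefore have $\min_b\phi_b(1)>\bar c$. The other two
inequalities of Lemma~\ref{lm:chain} hold by the choice of $b_0$ and $b_1$.

\medskip\noindent\emph{Each $\phi=\phi_b$ is progressive.}
Let $u(z)$ be the inverse of $\phi'$, and put $m(u)=u(1-u)\phi(u)$. The estimates
below are uniform in $b\in[b_0,b_1]$ and $z\ge0$ as $\eps\to0$.
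By~\eqref{eq:pert}, $u'=m(u)(1-\eps f_by_b+O(\eps^2))$. Hence $u'$ is bounded, and
\[
\frac{\mathrm d}{\mathrm dz}\ln\phi(u)=\kappa_b+O(\eps),\qquad
\frac{\mathrm d}{\mathrm dz}\ln\bigl(u(1-u)\bigr)=(1-2u)y_b+O(\eps).
\]
Let $z=g/\sqrt S$ and evaluate $m,y_b,\kappa_b,f_b$ at $u=u(z)$. By uniform
continuity, for $0\le r\le\eps$,
\begin{align*}
\phi(u(z+r))&=\phi(u)\bigl(1+r\kappa_b+o(\eps)\bigr),\\
u'(z+r)&=m\bigl(1+r((1-2u)y_b+\kappa_b)-\eps f_by_b+o(\eps)\bigr).
\end{align*}
Integrating the second line against $\eps-r$ and using the definition of $f_b$,
\[
\phi^*(z+\eps)-\phi^*(z)-\eps u
=\frac{\eps^2m}2\Bigl(1+\eps\kappa_b+\frac\eps3uy_b+o(\eps)\Bigr).
\]
Consider the move $\sigma=\eps\sqrt S$, without rounding. It multiplies $\sqrt S$
by at most $1+\frac{\eps^2}2(u(1-u)+|u-w|)$. Evaluate the maximum defining the new
potential at $u(z+\eps)$. For small $\eps$, the increase of $\Xi_\phi$ divided by
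$\sqrt S$ is then at least
\begin{align*}
&\phi^*(z+\eps)-\phi^*(z)-\eps w
-\frac{\eps^2}2\phi(u(z+\eps))\bigl(u(1-u)+|u-w|\bigr)\\
&\qquad\ge\eps(u-w)-\eps|u-w|+\frac{\eps^3m}6\bigl(uy_b+o(1)\bigr)
\ \ge\ -2\eps(w-u)_++\frac{\eps^3m\,b_0}{7N}.
\end{align*}
Fix such an $\eps$. Given $u_1<1$, there is $\theta>0$ such that the last term is
at least $5\eps\theta$ whenever $u\le u_1$.

If $w\le u+2\theta$, the adversary jumps. Rounding $\sigma$ down lowers $g$ by
less than $1$, does not lower $Z$, and does not raise $S$. So $\Xi_\phi$ increases
by at least $\eps\theta\sqrt S-1$. If $w>u+2\theta$, the adversary plays
$\sigma=-1$. Keeping the same $u$ in the maximum shows that $\Xi_\phi$ increases
by at least $2\theta-\phi(1)/(8\sqrt S)$. In both cases the increase is at least
$\theta$ when $S_0$ is large. Thus $\phi$ is progressive, and Lemma~\ref{lm:chain}
gives the contradiction. \qed

\end{document}
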